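\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf\Large The Tur\'an number of the $3$-uniform expansion of a forest}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a forest with crosscut number $t+1$, and let $F^3$ be its $3$-uniform expansion. Kostochka--Mubayi--Verstra\"ete found the leading term of $\ex(n,F^3)$, and Liu--Song--Yuan found the exact value for strongly edge-critical trees. We remove all assumptions on $F$.
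\begin{itemize}
\item For large $n$ we have $\ex(n,F^3)=t\binom{n-t}{2}+c(F)n+\gamma$, where $c(F)$ is the optimum of an explicit finite problem on graphs and $\gamma$ is a computable integer depending only on $F$ and on $n$ modulo $4$.
\item The corresponding stability theorem holds for every forest.
\end{itemize}
We evaluate $c(F)$ whenever the maximum degree of $F$ is at most $\sqrt t$. We also show that the theorem of F\"uredi--Jiang on edge-critical trees fails for $3$-graphs, which answers a question of Liu--Song--Yuan.
\end{abstract}

\section{Introduction}
An $r$-graph $\cH$ is a family of $r$-element subsets of a finite set $V(\cH)$. We write $|\cH|$ and $v(\cH)$ for its numbers of edges and vertices, and $\cH-C$ for the subgraph induced on the complement of a vertex set $C$. The \textbf{Tur\'an number} $\ex(n,\cH)$ is the largest size of an $r$-graph on $n$ vertices with no copy of $\cH$. The \textbf{expansion} $F^r$ of a graph $F$ arises by giving each edge $r-2$ new vertices of its own; see~\cite{MV} for a survey. Our forests have at least one edge and no isolated vertices.

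The parameter that governs the problem is the \textbf{crosscut number}~\cite{FF}
\[
\sigma(F):=\min\{|I|+|F-I| : I \text{ is an independent set of } F\}.
\]
If $I$ attains the minimum and $R$ is the edge set of $F-I$, then $(I,R)$ is a \textbf{crosscut pair}. An edge $e$ is \textbf{critical} if $\sigma(F\setminus e)<\sigma(F)$. Let $\tau(F)$ and $\tau_{\rm ind}(F)$ be the smallest sizes of a vertex cover and of an independent vertex cover, so that $\tau\le\sigma\le\tau_{\rm ind}$. Let $\cS(n,t)$ consist of all triples of $[n]$ that meet $[t]$.

\subsection{Tur\'an problems for the expansion of forests}
F\"uredi~\cite{Fu} determined $\ex(n,F^r)$ asymptotically for forests when $r\ge4$. His conjecture for $r=3$ was proved by Kostochka--Mubayi--Verstra\"ete.

\begin{theorem}[\cite{KMV2}]
Every forest $F$ satisfies $\ex(n,F^3)=(\sigma(F)-1+o(1))\binom n2$.
\end{theorem}

Exact values for $r=3$ and large $n$ are known for special forests, including matchings~\cite{Er}, stars~\cite{CF}, paths~\cite{KMV1} and disjoint copies of a star~\cite{KP}. The following result of Liu--Song--Yuan covers a wide class of trees.

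\begin{theorem}[\cite{LSY}]\label{T:LSY}
Let $T$ be a tree with a critical edge and $\sigma(T)=\tau_{\rm ind}(T)$. For large $n$ we have $\ex(n,T^3)\le|\cS(n,\sigma(T)-1)|$, with equality if $\tau(T)=\sigma(T)$.
\end{theorem}

They also proved stability for trees with $\sigma=\tau_{\rm ind}$, and asked for extensions of both results to other trees. More is known in higher uniformity. For $r\ge4$, F\"uredi--Jiang~\cite{FJ} proved stability, an error term $O(n^{r-2})$, and the analogue of Theorem~\ref{T:LSY} without the assumption $\sigma=\tau_{\rm ind}$. For $r\ge5$, Hou--Wang~\cite{HW} recently determined $\ex(n,T^r)$ for a class of trees with no critical edge. These results do not cover $r=3$.

Our main theorem applies to every forest $F$. Put $t:=\sigma(F)-1$. A \textbf{pattern} is a graph $G$ with a distinguished $t$-set $L\subseteq V(G)$. For a set $Z$ disjoint from $V(G)$, define the $3$-graph
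\[
G\langle Z\rangle:=\{e\cup\{z\}: e\in G,\ z\in Z\}\cup\{xzz' : x\in L,\ \{z,z'\}\subseteq Z\}.
\]
The pattern is \textbf{admissible} if $G\langle Z\rangle$ is $F^3$-free for every $Z$. It suffices to test $|Z|=v(F^3)$. Let
\[
\val(G):=|G|-t\,(v(G)-t)\quad\text{and}\quad c(F):=\max\{\val(G): G\text{ is admissible}\}.
\]
The maximum is attained by a pattern whose order is bounded in terms of $F$ (Lemma~\ref{L:finite}). If $G\langle Z\rangle$ has $n$ vertices, then it has $t\binom{n-t}2+\val(G)n+O(1)$ edges.

\begin{theorem}\label{T:main}
For every forest $F$ there are integers $n_0,\gamma_0,\gamma_1,\gamma_2,\gamma_3$ such that, with $t=\sigma(F)-1$,
\[
\ex(n,F^3)=t\binom{n-t}{2}+c(F)\,n+\gamma_{\,n\bmod 4}\quad\text{for all } n\ge n_0 .
\]
If $F$ has a critical edge, then the four numbers $\gamma_i$ are equal.
\end{theorem}

\noindent\textbf{Remark.}
\begin{itemize}
\item All constants in the proof are effective. Thus $c(F)$, $n_0$ and the $\gamma_i$ can be found from $F$ by a finite computation.
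\item The period $4$ does occur. For the path with two edges, the Tur\'an number is well known to be $n,n-1,n-2,n-2$ for $n\equiv0,1,2,3\pmod 4$.
\end{itemize}

The first step of the proof is a stability theorem for all forests.

\begin{theorem}[Stability]\label{T:stab}
Let $F$ be a forest and $t=\sigma(F)-1$. For every $\delta>0$ there is $\eps>0$ with the following property. If $n$ is large and $\cH$ is an $F^3$-free $3$-graph with $n$ vertices and at least $(t/2-\eps)n^2$ edges, then some $t$-set $L$ satisfies $|\cH-L|\le\delta n^2$ and $d_\cH(x)\ge(1/2-\delta)n^2$ for all $x\in L$.
\end{theorem}

\subsection{Explicit values}
Write $\Delta(F)$ for the maximum degree. Let $\mathcal F$ be the family of induced subgraphs $F[C]$ with $|C|+|F-C|\le t$. The next theorem contains Theorem~\ref{T:LSY}, by Lemma~\ref{L:forest}.

\begin{theorem}\label{T:crit}
Let $F$ be a forest with a critical edge, and let $t=\sigma(F)-1$. Suppose that
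\begin{enumerate}[label=(\roman*)]
\item some crosscut pair $(I,R)$ has a leaf of $F$ in $I$, or
\item $3\Delta(F)\le 2t+4$.
\end{enumerate}
Then $c(F)$ is the graph Tur\'an number $\ex(t,\mathcal F)$, and for large $n$ every extremal $3$-graph is a subgraph of $\cS(n,t)$. In particular, if $\tau(F)=\sigma(F)$, then $\cS(n,t)$ is the unique extremal $3$-graph.
\end{theorem}

\begin{theorem}\label{T:noncrit}
Let $F$ be a forest with no critical edge and with $t=\sigma(F)-1\ge\Delta(F)^2$. Let $I$ be the union of the smaller colour classes of its components, and let $d$ be the least degree in $I$. If $d$ is odd and no two vertices of $I$ of degree $d$ have a common neighbour, then $c(F)=\binom t2+d(d-1)$. Otherwise $c(F)=\binom t2+\lfloor(2d-1)(d-1)/2\rfloor$.
\end{theorem}

These two theorems cover all but finitely many forests of any given maximum degree. The case distinction in Theorem~\ref{T:noncrit} also appears in~\cite{HW,WHLM}.

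Liu--Song--Yuan asked whether $\cS(n,t)$ is extremal for every tree with a critical edge and $\tau=\sigma$, as its analogue is for $r\ge4$. The answer is no.

\begin{proposition}\label{P:broom}
For $D\ge5$, obtain $T$ from a path $auvb$ by attaching $D$ leaves to each of $a$ and $b$. Then $\tau(T)=\sigma(T)=3$, the edge $uv$ is critical, and
\[
\ex(n,T^3)\ge|\cS(n,2)|+\tfrac12(D+1)(D-4)\,n-O(1).
\]
\end{proposition}

Section~\ref{S:pre} contains the tools. Theorems~\ref{T:main} and~\ref{T:stab} are proved in Section~\ref{S:gen}, and the explicit results in Section~\ref{S:exp}.

\section{Preliminaries}\label{S:pre}
From now on $F$ is a fixed forest with $k$ edges, $t:=\sigma(F)-1$, and $h:=4k>v(F^3)$. Constants in $O(\cdot)$ depend only on $F$.

\subsection{Hypergraphs}
The \textbf{link} $L_\cH(v)$ is the graph of pairs that form an edge with $v$, and $N_\cH(uv)$ is the set of vertices that form an edge with $uv$. The pair $uv$ is \textbf{heavy} if $|N_\cH(uv)|\ge h$. A greedy choice of third vertices gives the following.

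\begin{fact}\label{F:greedy}
Suppose that $F$ is mapped injectively into $V(\cH)$, that some of its edges are completed to edges of $\cH$ by distinct new vertices, and that its other edges are mapped to heavy pairs. Then $F^3\subseteq\cH$.
\end{fact}

The next bounds are standard; compare~\cite{KMV2,LSY}.

\begin{lemma}\label{L:crude}
Let $\cH$ be a $3$-graph on $m$ vertices.
\begin{enumerate}[label=(\roman*)]
\item If $\cH$ is $F^3$-free, then it has at most $hm$ heavy pairs and at most $hm^2$ edges.
\item If $\cH$ is $F^3$-free and has no heavy pair, then $|\cH|=O(m)$.
\item If no link of $\cH$ contains $k$ disjoint edges, then $|\cH|=O(m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The graph of heavy pairs is $F$-free, so it has no subgraph of minimum degree at least $h$. Now repeatedly delete all edges through a pair that is not heavy in the current $3$-graph. If any edges survived, the pairs they cover would form such a subgraph.

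(ii) Greedily choose at least $|\cH|/(3h)$ edges, no two sharing a pair. They contain no subgraph of minimum degree at least $h$, since $F^3$ embeds greedily in such a subgraph.

(iii) This is a theorem of Duke--Erd\H os~\cite{DE}.
\end{proof}

We use the Tutte--Berge formula~\cite{Be} in the following form, obtained by taking a maximal set $S$ that attains it.

\begin{fact}\label{F:TB}
Every graph $G$ has a vertex set $S$ such that all components of $G-S$ have odd order and the following holds. Each maximum matching consists of $|S|$ edges with exactly one end in $S$, together with $(|D|-1)/2$ edges inside each component $D$ of $G-S$.
\end{fact}

\subsection{Forests}
\begin{lemma}\label{L:forest}
\begin{enumerate}[label=(\roman*)]
\item Some crosscut pair $(I,R)$ has a vertex of $I$ in every component.
\item If $(I,\emptyset)$ is a crosscut pair and $I$ contains no leaf, then $F$ has no critical edge.
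\item $F$ has a critical edge if and only if some crosscut pair has $R\ne\emptyset$. This is the case whenever some crosscut pair has a leaf in $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $I$ misses a component, add any vertex of that component to $I$.

(ii) Given an edge $e$, root $F$ so that $e$ joins its end in $I$ to the parent of that end. Choose an edge from each vertex of $I$ to a child. These edges form a matching of size $|I|$ in $F\setminus e$, so $\sigma(F\setminus e)\ge|I|$.

(iii) Every edge of $R$ is critical. Removing a leaf from $I$ gives a crosscut pair with $R\neq\emptyset$. So if $R$ is always empty, then (ii) applies.
\end{proof}

\subsection{Expansion of forests}
Let $S,W$ be disjoint vertex sets of $\cH$ with $|S|=t$. We call $W$ \textbf{attached} to $S$ if $|W|\ge h$ and $|N_\cH(xw)\cap W|\ge h$ for all $x\in S$ and $w\in W$.

\begin{lemma}\label{L:ext}
Let $W$ be attached to $S$. Split the edges of $F$ into a tree $F_0$ and a forest $F_1$. Let $\phi$ be an embedding of $F_0^3$ in $\cH$ that uses $s$ vertices of $S$ and maps $V(F_0)\cap V(F_1)$ into $W$. Suppose that $F_1$ has an independent set $I_1$, disjoint from $V(F_0)$, with $|I_1|+|F_1-I_1|\le t-s$. Then $F^3\subseteq\cH$.
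\end{lemma}
\begin{proof}
Assign distinct unused vertices of $S$ to the vertices of $I_1$ and to the edges of $F_1-I_1$. Map each vertex of $I_1$ to its assigned vertex. Each component of $F_1$ has at most one vertex in $F_0$; root it there if possible, and arbitrarily otherwise.

Place the remaining vertices $u$ from the roots downwards. If $u$ has a parent $p\notin I_1$ and $x$ is assigned to $pu$, place $u$ at an unused vertex of $N_\cH(x\phi(p))\cap W$ and complete $pu$ by $x$. Otherwise place $u$ at any unused vertex of $W$. The edges meeting $I_1$ go to heavy pairs, so Fact~\ref{F:greedy} applies.
\end{proof}

\begin{corollary}\label{C:star}
Let $\cH$ be $F^3$-free, let $W$ be attached to $S$, and let $(I,R)$ be a crosscut pair.
\begin{enumerate}[label=(\roman*)]
\item If $u\in I$, then no link of $\cH-S$ contains $d_F(u)$ disjoint pairs that all meet $W$. In particular, none contains $k$ such pairs.
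\item If $R\neq\emptyset$, then no edge of $\cH-S$ has two vertices in $W$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Lemma~\ref{L:ext} with $s=0$, taking for $F_0$ the star at $u$ in (i) and an edge of $R$ in (ii).
\end{proof}

\subsection{Rich vertices}
Let $P$ be a graph and $A\subseteq V(P)$. For $y\notin A$, let $a(y)$ and $b(y)$ count the neighbours of $y$ inside and outside $A$. Put $U_0:=V(P)\setminus A$, and let $U_{i+1}$ consist of the vertices of $U_i$ with at least $t+1$ neighbours in $A\cup U_i$. We call $y$ \textbf{rich} if $y\in U_{t+1}$, or if $a(y)\ge t$ and $a(y)+b(y)\ge t+1$.

\begin{lemma}\label{L:peel}
Let $t\ge1$ and $\eta:=(2h)^{-t}/4$. Suppose that $\Delta(P-A)\le h$. Let $X$ be the set of vertices $y\notin A$ with $b(y)\ge1$, and suppose that $\rho$ of them are rich. Then
\[
\sum_{y\in X}\Big(a(y)+\frac{b(y)}2\Big)\le(t-\eta)|X|+(|A|+h)\rho .
\]
\end{lemma}
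\begin{proof}
A vertex that is not rich lies in $U_i\setminus U_{i+1}$ for some $i\le t$, which we call its level. Put $\theta_i:=(2h)^{i-t}/2$. We share each edge of $P-A$ between its ends. An edge with a rich end goes wholly to a rich end, and an edge within a level is shared equally. An edge between levels $i<i'$ gives $1-\theta_i$ to its end of level $i$ and $\theta_i$ to the other.

Let $y\in X$ be non-rich of level $i$, with $b^+$ neighbours in $U_i$. Then $a(y)+b^+\le t$ and $a(y)\le t-1$. So $a(y)$ plus the share of $y$ is at most
\[
a(y)+b^+(1-\theta_i)+h\theta_{i-1}\le t-\theta_i+\theta_i/2\le t-\eta .
\]
For a rich vertex this quantity is at most $|A|+h$.
\end{proof}

Now let $\cH$ be a $3$-graph on $V$, let $A\subseteq V$, and let $\Gamma$ be a graph on $V\setminus A$. For $z\notin A$, let $P_z$ be the graph of those pairs of $L_\cH(z)$ that belong to $\Gamma$ or have exactly one vertex in $A$. We write $a(y,z)$ and $b(y,z)$ for the values of $a(y)$ and $b(y)$ in $P_z$. The next lemma refines the embedding argument of~\cite{KMV2}.

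\begin{lemma}\label{L:rich}
For all $M$ and $\eps>0$ there is $C$ such that the following holds for large $n$. If $\cH$ is $F^3$-free with $n$ vertices, $|A|\le M$ and $\Delta(\Gamma)\le M$, then at most $C$ vertices $y$ are rich in $P_z$ for more than $\eps n$ vertices $z$.
\end{lemma}
\begin{proof}
Let $B(y)$ be the ball of radius $t+1$ about $y$ in $\Gamma$. Then $y$ is rich in $P_z$ if and only if it is rich in $P_z[A\cup B(y)]$. Number the vertices of each ball, starting from its centre. There are then boundedly many possibilities for this graph.

Suppose that the lemma fails for a large $C$. Choose a large constant number of offending vertices with disjoint balls. By the pigeonhole principle and the K\H ov\'ari--S\'os--Tur\'an theorem~\cite{KST}, there are $h$ of them, $y_1,\dots,y_h$, and an $h$-set $Z^*$ outside $A$ and the balls, such that all pairs $(y_i,z)$ with $z\in Z^*$ give the same numbered graph, with a rich centre. Thus the links of all vertices of $Z^*$ contain copies $P^1,\dots,P^h$ of one graph, which share $A$ and are otherwise disjoint, and $y_i$ is rich in $P^i$. Every edge of a copy is heavy. So is every pair $xz$ with $z\in Z^*$ and $x\in A$ not isolated in $P^1$.

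\medskip
\textbf{Case 1:} $a(y_1)\ge t$. Let $S$ consist of $t$ neighbours of $y_1$ in $A$. Then $Z^*\cup\{y_1,\dots,y_h\}$ is attached to $S$. As $y_1$ is rich, it has a neighbour $v\notin S$. If $v\in A$, then the link of $v$ contains $k$ disjoint pairs $y_iz_i$ with $z_i\in Z^*$. Otherwise the link of any vertex of $Z^*$ contains the $h$ disjoint copies of $y_1v$. Both contradict Corollary~\ref{C:star}(i).

\medskip
\textbf{Case 2:} $a(y_1)<t$. Then $y_1\in U_{t+1}$, and $y_1$ has a neighbour outside $A$. Take $(I,R)$ as in Lemma~\ref{L:forest}(i), and root every component at a vertex of $I$. Call a vertex \emph{costly} if it has a parent and this parent is not in $I$. A costly vertex is a non-root vertex of $I$ or the lower end of an edge of $R$, so there are at most $t$ of them.

We embed $F$ from the roots downwards. Vertices of $I$ go to $Z^*\cup A$, and the other vertices go to $A$ or into the copies. We maintain that, once $j$ costly vertices have been placed, every vertex of $F$ placed in some $P^i-A$ lies in the set $U_{t+1-j}$ of that copy. A copy is \emph{fresh} if none of its vertices outside $A$ has been used. Roots go to unused vertices of $Z^*$. Let $u$ be a vertex whose parent has been placed at $v$.
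\begin{itemize}
\item Suppose $v\in Z^*$, so that $u\notin I$. Place $u$ at the centre $y_i$ of a fresh copy, and complete the edge by a neighbour of $y_i$ outside $A$.
\item Suppose $v\in V(P^i)\setminus A$. Then $u$ is costly, and $j\le t-1$ costly vertices precede it. At most $j+2\le t+1$ vertices of $P^i$ have been used, counting those in $A$, and $v$ is among them. So $v$ has an unused neighbour $v'\in A\cup U_{t-j}$. If $v'\in A$ or $u\notin I$, place $u$ at $v'$. Otherwise place $u$ at an unused vertex of $Z^*$ and complete the edge by $v'$.
\item Suppose $v\in A$. Then $v$ was chosen by the previous rule as a neighbour of some vertex $w$. If $u\in I$, place $u$ at an unused vertex of $Z^*$. Otherwise place it at the vertex corresponding to $w$ in a fresh copy.
\end{itemize}
Every edge not yet completed is mapped to a heavy pair. Fact~\ref{F:greedy} gives $F^3\subseteq\cH$, a contradiction.
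\end{proof}

\begin{lemma}\label{L:finite}
The maximum defining $c(F)$ is attained by a pattern with $O(1)$ vertices in which every vertex outside $L$ has degree at least $t+1$.
\end{lemma}
\begin{proof}
The edgeless graph on $L$ is admissible, by the definition of $\sigma(F)$. Deleting a vertex $y\notin L$ of degree at most $t$ preserves admissibility and does not decrease the value. So it suffices to bound the order of an admissible $G$ with no such vertex.

Take $Z$ large. In $G\langle Z\rangle$ the set $Z$ is attached to $L$, so $\Delta(G-L)<k$ by Corollary~\ref{C:star}(i). With $A=L$ and $\Gamma=G-L$, every vertex of $G-L$ is rich in $P_z$ for all $z\in Z$. Apply Lemma~\ref{L:rich} with $\eps=1/2$.
\end{proof}

\section{Proofs for the general results}\label{S:gen}
\subsection{Proof of Theorem~\ref{T:stab}}
\begin{proof}[Proof of Theorem~\ref{T:stab}]
If $t=0$, then $F$ is a star and Lemma~\ref{L:crude}(iii) applies. Let $t\ge1$. Terms $o(\cdot)$ refer to fixed $\eps$ and $n\to\infty$.

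Let $A$ be the set of vertices that lie in at least $\eps n$ heavy pairs. Then $|A|\le2h/\eps$. Let $\Gamma$ consist of the pairs outside $A$ that are the only heavy pair of at least $\eps n$ edges. For each vertex $y$, at most $hn$ edges contain a non-heavy pair through $y$, so $\Delta(\Gamma)\le h/\eps$. Let $\cH'$ consist of the edges with exactly one vertex in $A$, and of the edges outside $A$ that have exactly one heavy pair, this pair being in $\Gamma$.

We count the other edges using Lemma~\ref{L:crude}. Only $o(n^2)$ have two vertices in $A$ or have no heavy pair. At most $hn\cdot\eps n$ avoid $A$ and have exactly one heavy pair, which is not in $\Gamma$. At most $2hn\cdot\eps n$ avoid $A$ and have at least two heavy pairs. Hence $|\cH\setminus\cH'|=O(\eps n^2)$.

Form the graphs $P_z$ from $\cH'$, $A$ and $\Gamma$. If $b(y,z)\ge1$, then $yz$ is not heavy, so $b(y,z)<h$. Also $a(y,z)=a(z,y)=|N_\cH(yz)\cap A|$. Let $E$ be the set of ordered pairs $(y,z)$ with $b(y,z)\ge1$.

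\begin{claim}\label{Cl:anti}
Only $o(n^2)$ pairs belong to $E$ in both orders.
\end{claim}
\begin{proof}
Suppose not, and split $\Gamma$ into boundedly many matchings. Two of them, possibly equal, with partner maps $\pi$ and $\pi'$, have $\{y,\pi(y),z\},\{z,\pi'(z),y\}\in\cH$ for $\Omega(n^2)$ pairs $(y,z)$. By~\cite{KST}, these pairs contain an arbitrarily large complete bipartite graph. As $\Gamma$ has bounded degree, we can choose within it a $K_{h,h}$ whose vertices and their partners are all distinct. Embed $F$ in this $K_{h,h}$, root it, and complete each edge by the partner of its lower end. This gives a copy of $F^3$.
\end{proof}

Let $\overline E$ be the set of unordered pairs outside $A$ that belong to $E$ in neither order. Let $m_0$ be the number of these with $a(y,z)<t$. By Lemma~\ref{L:rich}, $y$ is rich in $P_z$ for only $o(n^2)$ pairs $(y,z)$, and all other pairs have $a(y,z)\le t$. Lemma~\ref{L:peel} and Claim~\ref{Cl:anti} give
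\begin{align*}
|\cH'|&\le\sum_{(y,z)\in E}\Big(a(y,z)+\frac{b(y,z)}2\Big)+\sum_{yz\in\overline E}a(y,z)\\
&\le(t-\eta)|E|+t|\overline E|-m_0+o(n^2)\le t\binom n2-\eta|E|-m_0+o(n^2).
\end{align*}
Therefore $|\cH|\le tn^2/2+O(\eps n^2)$ and $|E|+m_0=O(\eps n^2)$. In particular, all but $O(\eps n^2)$ pairs have $a(y,z)=t$.

We finish as in~\cite{LSY}. For a $t$-set $S\subseteq A$, consider the graph of pairs $yz$ outside $A$ with $N_\cH(yz)\cap A=S$. Let $G_S$ be its largest subgraph of minimum degree at least $h$, which misses at most $hn$ of its edges, and put $W_S:=V(G_S)$. If $W_S$ is nonempty, then it is attached to $S$.

For $S\ne S'$ we have $|W_S\cap W_{S'}|<k$. Indeed, otherwise the link of a vertex of $S'\setminus S$ would contain $k$ disjoint pairs that avoid $A$ and meet $W_S$, contrary to Corollary~\ref{C:star}(i). Thus
\[
\sum_S|W_S|\le n+o(n)\quad\text{and}\quad\sum_S\frac{|W_S|^2}2\ge\sum_S|G_S|\ge\frac{n^2}2-O(\eps n^2).
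\]
So some $t$-set $L$ has $|W_L|\ge n-O(\eps n)$, and the other sets $W_S$ have total size $O(\eps n)$. It follows that $|G_L|\ge n^2/2-O(\eps n^2)$. Every $x\in L$ has degree at least $|G_L|$, and $|\cH-L|\le|\cH|-t|G_L|=O(\eps n^2)$.
\end{proof}

\subsection{Exceptional vertices}
\begin{proposition}\label{P:LYZ}
Let $n$ be large, and let $\cH$ be $F^3$-free with $n$ vertices and at least $t\binom{n-t}2$ edges. Then $V(\cH)$ has a partition $L\cup Y\cup Z$ such that $|L|=t$, $|Y|=O(1)$ and $Z$ is attached to $L$. Moreover, each $y\in Y$ satisfies $L\not\subseteq N_\cH(yz)$ for at least $n/3$ vertices $z\in Z$.
\end{proposition}
\begin{proof}
For $t=0$ take $Z=V(\cH)$. Otherwise take $L$ from Theorem~\ref{T:stab}, with $\delta$ small in terms of $F$. Let $Y$ be the set of $y\notin L$ with $|N_\cH(xy)|<n/2$ for some $x\in L$, and let $Z$ consist of the remaining vertices. The link of each $x\in L$ misses at most $\delta n^2$ pairs, so $m:=|Y|\le6t\delta n$. This gives every assertion except the bound on $m$.

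For $y\in Y$, consider the pairs of $L_{\cH-L}(y)$ that meet $Z$. By Corollary~\ref{C:star}(i), a set $C_y$ of fewer than $2k$ vertices meets all of them. Let $\Gamma$ consist of the pairs $yy'\subseteq Y$ with $y\in C_{y'}$ and $y'\in C_y$, so that $\Delta(\Gamma)<h$. We count the edges of $\cH$, writing $x,y,z$ for vertices of $L,Y,Z$ respectively.
\begin{itemize}
\item There are at most $t\binom{|Z|}2$ edges $xzz'$, and $O(n)$ edges with at least two vertices in $L$.
\item There are $O(m^2)$ edges $xyy'$ and $yy'y''$, by Lemma~\ref{L:crude}(i).
\item There are $O(n)$ edges $yzz'$ and $zz'z''$, by Corollary~\ref{C:star}(i) and Lemma~\ref{L:crude}(iii).
\item There are $O(m^2)$ edges $yy'z$ with $yy'\notin\Gamma$, since these have $z\in C_y\cup C_{y'}$.
\end{itemize}
With $A=L$, the number of remaining edges is $\sum_{z\in Z}\sum_{y\in Y}(a(y,z)+b(y,z)/2)$. By Lemma~\ref{L:peel}, the inner sum is at most
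\[
tm-\eta\,|\{y\in Y:a(y,z)<t\}|+(t+h)\rho_z,
\]
where $\rho_z$ counts the vertices of $Y$ that are rich in $P_z$. Lemma~\ref{L:rich} with $\eps=\eta/(12(t+h))$ gives $\sum_z\rho_z\le\eps mn+O(n)$. So the number of remaining edges is at most $tm|Z|-\eta mn/4+O(n)$. Since $\delta$ is small,
\[
t\binom{n-t}2\le|\cH|\le t\binom{n-t}2-\frac{\eta mn}5+O(n),
\]
and hence $m=O(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}\label{S:main}
Put $c:=c(F)$ and $g(n):=\ex(n,F^3)-t\binom{n-t}2-cn$. An optimal pattern shows that $g(n)\ge-O(1)$. Let $n$ be large, let $\cH$ be extremal, take $L,Y,Z$ from Proposition~\ref{P:LYZ}, and put $\cB:=\cH-L$. Call a triple $xzz'\notin\cH$ with $x\in L$ and $z,z'\in Z$ \textbf{missing}, and let $\mu$ be the number of missing triples. For $z\in Z$, put
\[
\lambda(z):=|\{xx'\subseteq L:xx'z\in\cH\}|-|\{(x,y)\in L\times Y:xyz\notin\cH\}|.
\]
Counting edges by their intersection with $L$ gives
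\begin{equation}\label{E:count}
|\cB|+\sum_{z\in Z}\lambda(z)-\mu=|\cH|-t\binom{n-t}2+O(1)\ge cn-O(1).
\end{equation}
We will find many interchangeable parts of $\cH$, in the spirit of the symmetric subgraphs of Simonovits~\cite{Si}.

\begin{proposition}\label{P:blocks}
There are disjoint sets $X_1,\dots,X_h\subseteq Z$, called blocks, and a set $K\supseteq L\cup Y$ disjoint from them, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The blocks all have size $1$ or all have size $4$. If $F$ has a critical edge, they have size $1$.
\item No missing triple meets a block, and every edge of $\cB$ meeting $X_i$ lies in $X_i\cup K$.
\item The $3$-graphs $\cH[X_i\cup K]$ are isomorphic by maps that fix $K$ pointwise.
\item Exactly $\sum_{z\in X_i}(c-\lambda(z))$ edges of $\cB$ meet $X_i$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:main}, assuming Proposition~\ref{P:blocks}]
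By (ii) and (iv), deleting blocks of total size $q$ removes exactly
\[
t\binom{n-t}2-t\binom{n-t-q}2+cq
\]
edges. Hence $g(n-q)\ge g(n)$.

We can also add new blocks of total size $q$, each joined to $K$ as the old ones are, and with no missing triple meeting them. The same count applies. By (ii) and (iii), automorphisms of the new $3$-graph permute the blocks arbitrarily. A copy of $F^3$ would meet at most $h$ blocks, so it could be moved into $\cH$. Hence the new $3$-graph is $F^3$-free and $g(n+q)\ge g(n)$.

Taking $q=4$ gives $g(n+4)=g(n)$ for all large $n$. If $F$ has a critical edge, we may take $q=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:blocks} when $F$ has a critical edge]
By Lemma~\ref{L:forest}(iii) and Corollary~\ref{C:star}(ii), no edge of $\cB$ has two vertices in $Z$. Put $K:=L\cup Y$. For $z\in Z$, let $G_z$ be the pattern induced by $L_\cH(z)$ on $K$, and let $\mu(z)$ count the missing triples through $z$. Then $\val(G_z)=d_\cB(z)+\lambda(z)$, so \eqref{E:count} gives
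\[
\sum_{z\in Z}\Big(\val(G_z)-\frac{\mu(z)}2\Big)\ge cn-O(1).
\]
The terms are half-integers and are bounded above. If the term of $z$ is at least $c$, then $\mu(z)=O(1)$. If a sufficiently large constant number of such vertices have the same pattern, then $h$ of them span no missing triple, and so this pattern is admissible.

There are $O(1)$ patterns on $K$. Hence all but $O(1)$ of the terms that are at least $c$ have $G_z$ admissible, and these have $\val(G_z)=c$ and $\mu(z)=0$. By the displayed inequality, only $O(1)$ terms are below $c$. Thus
\begin{equation}\label{E:crit}
\text{for all but $O(1)$ vertices $z\in Z$: \ $G_z$ is admissible, $\val(G_z)=c$ and $\mu(z)=0$.}
\end{equation}
Take as blocks $h$ such vertices with the same pattern.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:blocks} when $F$ has no critical edge]
Fix a crosscut pair $(I,\emptyset)$, so that $|I|=t+1$. Now $\cB$ may have many edges inside $Z$. We show that they can be traded for extra vertices of a pattern. Weighting the edges and applying the Tutte--Berge formula to links is the method of Chung--Frankl~\cite{CF}; we need a local version of their bound.

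\medskip
\textbf{Step 1: weights.} By Corollary~\ref{C:star}(i), every link of $\cB$ has matching number $O(1)$. For $v\in Y\cup Z$, take a set $S_v$ and a maximum matching $M_v$ of $L_\cB(v)$ as in Fact~\ref{F:TB}. The components of $L_\cB(v)-S_v$ with more than one vertex are the \textbf{cells} of $v$. Let $Q_v$ be the union of $V(M_v)$ and the cells. Then $S_v\subseteq Q_v$ and $|Q_v|=O(1)$.

Draw an arc $v\to s$ for every $s\in S_v$. If $v\in e\in\cB$ and $v$ sends no arc inside $e$, then $e\setminus\{v\}$ lies in a cell of $v$.

Each edge $e\in\cB$ distributes weight $1$ among its vertices. If the arcs inside $e$ contain a directed path on three vertices, then the first vertex of one such path receives $1$. Otherwise exactly one of the following holds, for a suitable labelling $e=abu$.
\begin{enumerate}[label=(\alph*)]
\item There is at most one arc. Each vertex receives $1/3$.
\item The arcs are $a\to b$ and $b\to a$. Then $u$ receives $1$.
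\item The arcs are $u\to a$ and $u\to b$. Then $u$ receives $1$.
\item The arcs are $a\to u$ and $b\to u$. Then $a$ and $b$ receive $1/2$ each.
\end{enumerate}
Let $\omega(v)$ be the total weight received by $v$.

If $v$ sends no arc inside $e$, we say that it receives its weight \emph{through the cell} containing $e\setminus\{v\}$. Otherwise it receives its weight \emph{through an arc}: the first arc of the chosen path, or its only arc in (a) and (d), or half through each arc in (c). Thus, if $v$ receives weight from $vsu$ through $v\to s$, then
\begin{equation}\label{E:arc}
\text{either $s\to u$, or this weight is at most $1/2$ and $v,u$ lie in one cell of $s$.}
\end{equation}
In particular, $\omega(v)=O(1)$.

\medskip
\textbf{Step 2: sunflowers.} For $z\in Z$, put $O_0:=Y\cup\{z\}$ and $O_{i+1}:=O_i\cup\bigcup_{v\in O_i}Q_v$, and let $O(z):=L\cup O_5$. The \textbf{depth} of a vertex of $O_5$ is the least $i$ with the vertex in $O_i$. The set $O(z)$ has size $O(1)$. Equip it with the $3$-graph $\cH[O(z)]$, the vertex $z$, the depths, and the sets $S_v$, matchings $M_v$ and cells of all $v\in O_4$.

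Apply the sunflower lemma~\cite{ER} and then the pigeonhole principle. For every $N\ge h$, any set of vertices of $Z$ that is large enough in terms of $N$ and $F$ contains $z_1,\dots,z_N$ with two properties. The sets $O(z_i)$ pairwise intersect in the same set $K\supseteq L\cup Y$, and they are isomorphic, with all their equipment, by maps fixing $K$ pointwise. The \textbf{petals} $O(z_i)\setminus K$ lie in $Z$ and contain the respective $z_i$. Fix such a sunflower, and work in its first petal.

If $s\in K$ has depth at most $4$, then $Q_s$ lies in every $O(z_i)$, hence in $K$. Every pair of $L_\cB(s)$ meets $Q_s$, so
\begin{equation}\label{E:kernel}
\text{an edge of $\cB$ through a vertex of $K$ of depth at most $4$ has at least two vertices in $K$.}
\end{equation}
Let $v$ be a petal vertex of depth at most $3$. By \eqref{E:kernel}, each edge of $M_v$ and each cell of $v$ lies entirely in $K$ or entirely in the petal. The number of edges of $M_v$ in the petal is therefore
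\[
j(v):=|S_v\setminus K|+\sum_{D}\frac{|D|-1}2,
\]
where $D$ runs over the cells of $v$ in the petal. So the petal contains a copy of $K_{1,j(v)}^3$ centred at $v$. Let $J$ be the maximum of $j$ over the petal vertices of depth at most $3$, attained at $v^*$. Put
\[
f(m):=\min\Big\{\binom{2m+1}2,\ \Big\lfloor\frac{(2m+1)J}2\Big\rfloor\Big\}.
\]

\begin{claim}\label{Cl:weight}
Let $v$ be a petal vertex of depth at most $2$.
\begin{enumerate}[label=(\roman*)]
\item Let $s\in S_v\setminus K$. From edges in the petal, $v$ receives at most $J$ through $v\to s$. If equality holds, then $s\not\to v$, and this weight is $1$ from $vsu$ for every $u\in S_s\setminus K$, and $1/2$ from $vsu$ for every other vertex $u$ in a cell of $s$ containing $v$.
\item Through a cell $D$ in the petal with $2m+1$ vertices, $v$ receives at most $f(m)$.
\end{enumerate}
\end{claim}
\begin{proof}
(i) Let $D'$ be the cell of $s$ containing $v$, or $\{v\}$ if there is none. By \eqref{E:arc}, the weight is at most $|S_s\setminus(K\cup\{v\})|+(|D'|-1)/2\le j(s)\le J$. The equality conditions follow.

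(ii) Give each pair $ab\subseteq D$ the weight that $v$ receives from $vab$. This is $0$, $1/3$ or $1$, and it is $1$ only in case (b). The total is at most $\binom{2m+1}2$.

Consider the weighted degree of $a\in D$. If $a\to v$, then it is at most $2m/3<J$, since $1\le m\le j(v)\le J$. Suppose $a\not\to v$. A pair $ab$ of positive weight either has $b\in S_a\setminus K$, or has weight $1/3$ and $b$ in the cell $D'$ of $a$ containing $v$. So the weighted degree is at most
\[
|S_a\setminus K|+\frac{|D'|-1}3\le j(a)\le J,
\]
where again $D'=\{v\}$ if there is no such cell. It is strictly less than $J$ if $a$ lies in a pair of weight $1/3$.

If no pair has weight $1/3$, then the total is an integer not exceeding $(2m+1)J/2$. If exactly one pair has weight $1/3$, its two ends have weighted degree at most $J-2/3$. If several do, at least three vertices have weighted degree at most $J-1/3$. In the last two cases the total is at most $((2m+1)J-1)/2$.
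\end{proof}

\textbf{Step 3: a pattern for $v$.} Let $v$ be as in Claim~\ref{Cl:weight}, and let $G_v$ be the graph induced by $L_\cB(v)$ on $K\setminus L$. Build a graph $\Lambda_v$ on new vertices as a disjoint union of the following:
\begin{itemize}
\item one star $K_{1,J}$ for each vertex of $S_v\setminus K$;
\item one graph with $2m+1$ vertices, $f(m)$ edges and maximum degree at most $J$, for each cell of $v$ in the petal with $2m+1$ vertices.
\end{itemize}
Then $\Lambda_v$ has matching number at most $j(v)$ and maximum degree at most $J$. The vertices of an edge that gives weight to $v$ have depth at most $4$. By \eqref{E:kernel}, such an edge lies in the petal or comes from a pair of $G_v$. So Claim~\ref{Cl:weight} gives
\begin{equation}\label{E:omega}
\omega(v)\le|G_v|+|\Lambda_v|.
\end{equation}
Let $G^*$ be the pattern on $K\cup V(\Lambda_v)$ formed by the pairs of $L_\cH(v)$ inside $K$, the edges of $\Lambda_v$, and all pairs between $L$ and $(K\cap Z)\cup V(\Lambda_v)$. Its value is $\lambda(v)+|G_v|+|\Lambda_v|$.

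\begin{claim}\label{Cl:adm}
$G^*$ is admissible. Hence $\lambda(v)+\omega(v)\le\val(G^*)\le c$.
\end{claim}
\begin{proof}
Suppose that $\phi$ embeds $F^3$ in $G^*\langle Z'\rangle$, and let $W$ be the set of all vertices of this $3$-graph outside $L\cup Y$. Cut $F$ at every vertex outside $I$ that is mapped into $W$, separating all edges at that vertex. This splits $F$ into edge-disjoint trees. Each vertex of $I$ lies in exactly one of them, and each vertex of $L$ is used by the expansion of at most one. Since $|I|>|L|$, one tree $F_0$ uses fewer than $|I\cap V(F_0)|$ vertices of $L$.

Call a vertex of $F_0^3$ \emph{loose} if it is not in $I$ and is mapped into $W$. A loose vertex lies in only one edge of $F_0^3$, and every vertex that $F_0$ shares with the rest of $F$ is loose. It suffices to embed $F_0^3$ in $\cH$, keeping the vertices mapped into $L\cup Y$ and sending all others into $Z$. Lemma~\ref{L:ext}, with $Z$ attached to $L$ and $I_1=I\setminus V(F_0)$, then gives a contradiction.

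To begin, keep all vertices mapped into $K$, and give each other vertex its own petal. Place it at the copy of $v$ if it was in $Z'$, and at the copy of $v^*$ if it was in $\Lambda_v$. An edge formed by a vertex of $Z'$ and a pair of $L_\cH(v)$ inside $K$ now goes to an edge of $\cH$. Two kinds of edges remain, and we repair them by moving loose vertices.

First, an edge formed by a vertex of $Z'$ and a pair of $\Lambda_v$ consists of one vertex $u\in I$ and two loose vertices. There are at most $j(v)$ such edges at $u$ if $\phi(u)\in Z'$, and at most $J$ otherwise. Move their loose vertices onto the star centred at the image of $u$ in its petal.

Second, every other edge has one vertex $x\in L$ and two vertices that were mapped into $W$, at least one of which is loose. If the other is now at $w\in Z$, move the loose one to an unused vertex of $N_\cH(xw)\cap Z$.
\end{proof}

\textbf{Step 4: equality.} By Step 2 and Claim~\ref{Cl:adm}, all but $O(1)$ vertices $z\in Z$ satisfy $\lambda(z)+\omega(z)\le c$. These numbers are bounded multiples of $1/6$, and $|\cB|=\sum_{z\in Z}\omega(z)+O(1)$. So \eqref{E:count} shows that $\mu=O(1)$, and that all but $O(1)$ vertices of $Z$ satisfy $\lambda+\omega=c$.

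Take a sunflower with $N$ a large constant. Keep $h$ petals that meet no missing triple and in which every vertex satisfies $\lambda+\omega=c$. For each petal vertex of depth at most $2$, equality now holds in \eqref{E:omega}, and therefore in both parts of Claim~\ref{Cl:weight}. In particular, no two such vertices are joined by arcs in both directions.

Suppose that $j(z_1)=0$. Then $Q_{z_1}\subseteq K$, and \eqref{E:kernel} gives $d_\cB(z_1)=|G_{z_1}|=\omega(z_1)$. So the sets $\{z_i\}$ are the required blocks.

Suppose that $j(z_1)\ge1$. Let $e$ consist of $z_1$ and an edge of $M_{z_1}$ in the petal. If every vertex of $e$ sent an arc inside $e$, then $e$ would be a directed triangle. By Claim~\ref{Cl:weight}(i), all three vertices would receive $1$ from $e$, which is impossible. So some $v\in e$ has a cell $D$ in the petal, say with $2m+1$ vertices.

The vertices of $D$ have depth at most $2$, so all its pairs have weight at most $1/3$. Hence $f(m)\le m(2m+1)/3$. As $m\le J$, this forces $m=J=1$, and all three pairs of $D$ have weight $1/3$. Put $X:=D\cup\{v\}$. The three triples of $X$ through $v$ are thus edges of type (a).

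No $a\in D$ sends an arc inside one of these triples. Otherwise it would receive $1/3$ through that arc where Claim~\ref{Cl:weight}(i) requires $1/2$. Since $j(a)\le1$, it follows that $X\setminus\{a\}$ is a cell of $a$. This cell gives weight $f(1)=1$ to $a$, so $D\in\cB$ as well.

Each $a\in X$ has $j(a)=1$, so $S_a$ and the other cells of $a$ lie in $K$. By \eqref{E:kernel}, an edge of $\cB$ meeting $X$ lies in $X$ or has two vertices in $K$. The number of these edges is $4+\sum_{a\in X}|G_a|=\sum_{a\in X}\omega(a)$. So $X$ and its copies in the other petals are the required blocks.
\end{proof}

\section{Proofs for the explicit results}\label{S:exp}
For a pattern $G$ and $y\notin L$, let $a(y)$ and $b(y)$ count the neighbours of $y$ inside and outside $L$. In $G\langle Z\rangle$ we always take $Z$ large, so that it is attached to $L$. Write $\Delta:=\Delta(F)$.

\subsection{Proof of Theorem~\ref{T:crit}}
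\begin{proof}[Proof of Theorem~\ref{T:crit}]
Let $G$ be admissible. Then
\[
\val(G)=|G[L]|+\sum_{y\notin L}\Big(a(y)+\frac{b(y)}2-t\Big).
\]
We show that every $y$ with a neighbour $y'\notin L$ has a negative term. Under (i) there is no such $y$, by Corollary~\ref{C:star}(i). Under (ii) the same corollary gives $b(y)\le\Delta-1$.

Suppose that $a(y)\ge\Delta-1$. Take a crosscut pair $(I,R)$ and an edge $pq\in R$. Let $F_0$ consist of the edges at $p$ and the edges at the neighbours of $p$ in $I$. Map $p$ to $y$ and $q$ into $Z$, completing $pq$ by $y'$. Give each other edge $pu$ its own neighbour $x\in L$ of $y$. Use $x$ as the image of $u$ if $u\in I$, and as the third vertex of $pu$ otherwise. Put all other vertices of $F_0^3$ in $Z$. This uses $d_F(p)-1$ vertices of $L$ and accounts for $d_F(p)$ elements of $I\cup R$, so Lemma~\ref{L:ext} gives a copy of $F^3$. Hence $a(y)\le\Delta-2$, and $a(y)+b(y)/2\le(3\Delta-5)/2<t$.

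It follows that $\val(G)\le|G[L]|$, with equality only if $a(y)=t$ for all $y\notin L$. As $G[L]$ is admissible, $c(F)$ is attained by a pattern with vertex set $L$.

Consider a copy of $F^3$ for a pattern $G$ with vertex set $L$, and let $C$ be the set of vertices of $F$ mapped into $L$. Then $F[C]\subseteq G$, and every edge of $F-C$ uses a further vertex of $L$, so $F[C]\in\mathcal F$. Conversely, a member of $\mathcal F$ in $G$ yields a copy of $F^3$. Thus $c(F)=\ex(t,\mathcal F)$.

Now let $\cH$ be extremal, with $L,Y,Z$ as in Section~\ref{S:main}. By \eqref{E:crit} and the equality condition above, $L\subseteq N_\cH(yz)$ for every $y\in Y$ and all but $O(1)$ vertices $z\in Z$. So $Y=\emptyset$ by Proposition~\ref{P:LYZ}, and Corollary~\ref{C:star}(ii) shows that every edge meets $L$. Finally, $\cS(n,t)$ is $F^3$-free when $\tau(F)>t$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:noncrit}}
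Put $\beta:=\lfloor(2d-1)(d-1)/2\rfloor$. We use two known bounds for a graph $G_0$ whose maximum degree and matching number are both less than $d$. By Abbott--Hanson--Sauer~\cite{AHS}, $|G_0|\le\beta$ for even $d$ and $|G_0|\le d(d-1)$ for odd $d$. By Wang--Hou--Liu--Ma~\cite{WHLM}, $|G_0|\le\beta$ if $d\ge3$ is odd and $G_0$ has no two disjoint copies of $K_{1,d-1}$.

\begin{proof}[Proof of Theorem~\ref{T:noncrit}]
By Lemma~\ref{L:forest}, $(I,\emptyset)$ is a crosscut pair and $d\ge2$.

\medskip
\textbf{Upper bound.} Take an optimal $G$ as in Lemma~\ref{L:finite}, and put $G_0:=G-L$. Corollary~\ref{C:star}(i) gives $\Delta(G_0)<d$. So every $y\notin L$ has $a(y)\ge t+2-d\ge d(\Delta-1)$.

Suppose that $G_0$ has $d$ disjoint edges. Map a vertex $u\in I$ of degree $d$ into $Z$, and use these edges for the star at $u$. Greedily map the at most $d(\Delta-1)$ vertices at distance $2$ from $u$ to distinct vertices of $L$, each adjacent to the image of its neighbour in the star. Complete all edges at these vertices using $Z$. Lemma~\ref{L:ext} then gives a copy of $F^3$. Hence $G_0$ has matching number less than $d$.

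We have $\val(G)=\binom t2+|G_0|-m$, where $m$ counts the non-edges of $G$ that meet $L$. The first quoted bound now suffices, unless $d$ is odd and two vertices $u,u'\in I$ of degree $d$ have a common neighbour $w$.

In that case suppose that $\val(G)>\binom t2+\beta$. Then $G_0$ contains two disjoint copies of $K_{1,d-1}$. Also $m<(d-1)/2$, so some $x\in L$ is adjacent to all other vertices of $G$. Let $F_0$ consist of the edges at the neighbours of $w$. Map $w$ to $x$, map $u$ and $u'$ to the centres of the two stars, and map the other neighbours of $w$ into $L$. Use the leaves of the stars as third vertices of the other edges at $u$ and $u'$, and put all remaining vertices of $F_0^3$ in $Z$. This uses $d_F(w)-1$ vertices of $L$, so Lemma~\ref{L:ext} again gives a contradiction.

\medskip
\textbf{Lower bound.} Let $G_0$ be either a graph with $2d-1$ vertices, $\beta$ edges and maximum degree $d-1$, or, for odd $d$, the graph $2K_d$. Let $G$ be the join of $G_0$ with a complete graph on $L$, so that $\val(G)=\binom t2+|G_0|$. Suppose that $F^3\subseteq G\langle Z\rangle$. Then there is a set $C$ of at most $t$ vertices of $F$ with $(F-C)^3\subseteq G\langle Z\rangle-L$. The latter $3$-graph has no $K_{1,d}^3$, so $\Delta(F-C)<d$.

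Root $F$, and for $u\in I$ let $B_u$ consist of $u$ and its children. These $t+1$ sets are disjoint, so some $B_u$ misses $C$. Re-root the component of $u$ at $u$. The new $B_u$ meets $C$, because $\Delta(F-C)<d$, so some other $B_{u'}$ misses $C$. Thus $F-C$ contains disjoint copies of $K_{1,d-1}$ centred at $u$ and $u'$. Both $u$ and $u'$ have degree exactly $d$ in $F$ and have a neighbour in $C$.

The expansion of each of these stars uses at least $d$ vertices of $G_0$. So the first choice of $G_0$ always gives an admissible pattern.

Now let $G_0=2K_d$ with $d\ge3$. The pairs of $G_0$ used by $(F-C)^3$ are distinct and form a forest, so $F-C$ has no edges other than those of the two stars. In the second rooting, each of the $t$ sets $B_{u''}$ with $u''\ne u'$ therefore contains exactly one vertex of $C$, and these vertices exhaust $C$. For $u''\notin\{u,u'\}$ this vertex is $u''$ itself, since $u''$ has at least two children. So $C\setminus I$ is a single vertex, and it is adjacent to both $u$ and $u'$. Hence the second choice gives an admissible pattern if no two vertices of $I$ of degree $d$ have a common neighbour.
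\end{proof}

\subsection{Proof of Proposition~\ref{P:broom}}
\begin{proof}[Proof of Proposition~\ref{P:broom}]
The tree has three disjoint edges, and the independent set $\{a,b\}$ meets every edge except $uv$. So $\tau(T)=\sigma(T)=3$, and $uv$ is critical.

Let $G$ be the disjoint union of an edge on $L$ and a copy of $K_{D+1}$. In $G\langle Z\rangle$, the link of a vertex of $K_{D+1}$ has matching number at most $D$. The link of a vertex of $Z$ has matching number at most $2+\lfloor(D+1)/2\rfloor\le D$. So a copy of $T^3$ must map $\{a,b\}$ onto $L$, and therefore must map $u$ and $v$ into $Z$. But every edge with two vertices in $Z$ meets $L$, so $uv$ cannot be completed.

Thus $G$ is admissible, with value $1+(D+1)(D-4)/2$. Since $|\cS(n,2)|=2\binom{n-2}2+n-2$, the bound follows.
\end{proof}

\section{Concluding remarks}
$\bullet$ Theorem~\ref{T:main} reduces the problem for each forest to a finite computation. It does not give a closed formula for $c(F)$ or the $\gamma_i$ in general, and Theorem~\ref{T:crit} shows that such a formula would involve graph Tur\'an numbers on exactly $t$ vertices. It would be interesting to know whether $c(F)$ can be computed in polynomial time.

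$\bullet$ Which forests have $\gamma_0=\gamma_1=\gamma_2=\gamma_3$? By our proof, these numbers can differ only if extremal $3$-graphs contain blocks of size $4$.

$\bullet$ The anti-Ramsey and triangle-counting theorems for trees in~\cite{LSY} are derived from stability under the assumption $\sigma=\tau_{\rm ind}$. We have not examined whether the present method extends them to all forests.

\end{document}
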